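\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{array}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\base}[1]{\mathscr{#1}}
\newcommand{\supp}{\Vdash}
\newcommand{\proves}{\vdash}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\NI}{\mathsf{NI}}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\begin{document}

\title[Base-extension Semantics at Both Orders]{Base-extension Semantics at Both Orders:\\ A Short Proof of Soundness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheorghiu and Pym proved that intuitionistic first-order logic is sound and complete for support in all bases, and in all finite bases, and that intuitionistic second-order logic with full comprehension is sound and complete for support in comprehensive bases. We obtain these results, with their definitions unchanged, from one short argument. Two observations make this possible. First, every rule of a base, with or without a freshness constraint, gives an inequality in a complete Heyting algebra. Second, if each formula is represented by the code of its decoding, then decoding can be a single substitution, and no hierarchy of codes is needed.
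\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

When do rules define a word? Suppose that `Donald is a drake' may be inferred from `Donald is male' and `Donald is a duck', and that each of these may be inferred from it. By the first rule, the new sentence is no stronger than the conjunction of the old ones. By the other two, it is no weaker. The rules are inequalities, and together they make an equation.

\emph{Base-extension semantics} starts from such rules. A \emph{base} is a set of rules over atoms, and a recursive definition says which formulae it \emph{supports}. Sandqvist~\cite{Sandqvist} characterized intuitionistic propositional logic in this way. Gheorghiu and Pym~\cite{GP} added the quantifiers, using the rules with freshness constraints of~\cite{Search}. For first-order natural deduction $\NI$, and consequence over all bases or over finite ones, they proved
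\[
\Gamma \supp \zeta \quad\text{iff}\quad \Gamma \proves_{\NI} \zeta . \tag{Theorem~\ref{thm:A}}
\]
For second-order natural deduction $\NI^2$, and consequence over the \emph{comprehensive} bases, in which every condition has an atomic equivalent, they proved
\[
\Gamma \supp_{\mathrm H} \zeta \quad\text{iff}\quad \Gamma \proves_{\NI^2} \zeta . \tag{Theorem~\ref{thm:B}}
\]
An earlier first-order theorem of Gheorghiu~\cite{FOL} concerns a different notion of base, with closed rules and no constraints.

These completeness proofs give each formula an atomic \emph{counterpart}, and make the two equivalent in a specially built base. The main difficulty arises at second order. That base must be comprehensive, so formulae that contain counterparts need counterparts too, and a circle threatens. In~\cite{GP}, formulae are sorted into shapes, the symbols that code the shapes are stratified into infinitely many levels, and counterparts are decoded by recursion on the levels.

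We keep the counterparts and dispense with that apparatus. Codes are assigned arbitrarily, and a code may even occur in the formula it codes. Decoding, written $\sharp$, replaces each code by its formula \emph{once}. The counterpart $\gamma^\flat$ of a compound formula $\gamma$ is the code of $\gamma^\sharp$. Then $(\gamma^\flat)^\sharp = \gamma^\sharp$ by definition, and this equation is what the return to natural deduction requires. The construction is the same at both orders.

The rest of the proof is the argument about `drake', carried out in a Heyting algebra. For propositional logic, the algebra is due to Pym, Ritter, and Robinson~\cite{PRR}. Gu et al.~\cite{GPRR} use it to analyse Sandqvist's proof, which they relate to the fact that introduction and elimination rules fix a connective up to equivalence (cf.~Belnap~\cite{Belnap}). Gheorghiu~\cite{Sentential} reads Sandqvist's base as a set of definitions in the manner of Mints~\cite{Mints}. We take this point of view to the quantifiers by showing that constrained rules, too, give inequalities (Lemma~\ref{lem:rules}). No result of these papers, or of~\cite{GP}, is assumed.

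Sections~\ref{sec:bases} and~\ref{sec:support} recall the semantics and set up the algebra. Sections~\ref{sec:soundness} and~\ref{sec:completeness} prove soundness and completeness. Section~\ref{sec:discussion} compares the proof with the original.

Three conventions let us argue all cases together.
\begin{itemize}[label=--]
  \item Unless an order is specified, the text applies to either language, and $\proves$ without a subscript is derivability in $\NI$ or $\NI^2$ accordingly.
  \item At first order, `base' may be read throughout as `finite base'.
  \item Formulae that differ only in their bound variables are identified, and substitution avoids capture.
\end{itemize}

\section{Bases}\label{sec:bases}

The languages, bases, and derivations are those of~\cite{GP}. The first-order language has denumerably many individual constants, individual variables, and predicate constants of each arity $n \geq 0$, and no function symbols. Its logical constants are $\bot$, $\land$, $\lor$, $\to$, $\forall x$, and $\exists x$. The \emph{size} of a formula is the number of occurrences of logical constants in it. A formula of positive size, $\bot$ included, is \emph{compound}. Closed atoms $p, q, \ldots$ are called \emph{basic sentences}.

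The second-order language adds predicate variables $X$ of each arity, atoms $X(\vec t\,)$, and the quantifier $\forall X$. For every finite list of sorts, a sort being `individual' or `$n$-ary predicate', it also has denumerably many \emph{higher-type constants} $h$. These form atoms $h(\vec s\,)$ whose arguments are individual terms and predicate constants of the listed sorts. In a formula, a predicate variable is never an argument.

The following terminology hides the difference between the languages.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \text{\emph{names}} & \text{\emph{heads}} \\ \hline
\text{first order} & \text{individual constants} & \text{predicate constants} \\
\text{second order} & \text{individual and predicate constants} & \text{higher-type constants}
\end{array}
\]
In either case, any finite list of names is a suitable list of arguments for infinitely many heads. A \emph{renaming} $\tau$ is a sort-preserving map from names to names, not necessarily injective. It acts on all occurrences of names in an expression.

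A \emph{condition} is an abstract $F = \lambda\vec x.\psi$, where the free variables of $\psi$ are among the individual variables $\vec x$, and we put $F(\vec t\,) := \psi[\vec x \mapsto \vec t\,]$. It is an \emph{atomic predicate} if $\psi$ is an atom. A predicate constant $E$ counts as the atomic predicate $\lambda\vec x.E(\vec x)$. We write $\phi[a]$ for the instance of $\forall x\phi$ or $\exists x\phi$ at $a$. The instance $\phi[F]$ of $\forall X\phi$ has $F(\vec t\,)$ in place of each $X(\vec t\,)$; arities are always assumed to match. Instances at constants and at atomic predicates are smaller than the quantified formula.

\begin{definition}[Base]\label{def:base}
An \emph{atomic rule} $\rho$ has the form
\[
[\Sigma_1]\,p_1, \ \ldots, \ [\Sigma_n]\,p_n \ \big/ \ r ,
\]
where the premisses $p_i$ and the conclusion $r$ are atoms, and $\Sigma_i$ is a finite set of atoms, to be discharged at the $i$-th premiss. In a rule, variables may take the place of names, and \emph{atom variables} $Z$ the place of atoms. Some of the variables for names may be declared \emph{constrained}. Each of these is absent from $r$ and occurs in $[\Sigma_i]\,p_i$ for at most one $i$, and $\vec y_i$ lists those that occur there. A \emph{base} is a set of atomic rules in which only finitely many names occur.
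\end{definition}

\begin{definition}[Derivation]\label{def:derivation}
Derivations are trees of basic sentences, grown from assumptions by applying rules. To apply $\rho$, choose a substitution $\sigma$ of names and basic sentences for its unconstrained variables and, for each $i$, distinct names $\vec e_i$ for $\vec y_i$, the \emph{eigenconstants}. From derivations $\mathcal D_i$ of $p_i\sigma[\vec y_i \mapsto \vec e_i]$ conclude $r\sigma$, discharging from $\mathcal D_i$ the assumptions in $\Sigma_i\sigma[\vec y_i \mapsto \vec e_i]$.

A derivation is \emph{legal in} $\base B$ if its rules belong to $\base B$ and, at every application, the names $\vec e_i$ are absent from
\begin{enumerate}[label=\textup{(G\arabic*)}]
  \item the open assumptions of $\mathcal D_i$ that are not discharged at that premiss,
  \item $\rho\sigma$, and
  \item $\base B$.
\end{enumerate}
We write $\proves_{\base B} p$ if $p$ has a derivation legal in $\base B$ with no open assumptions.
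\end{definition}

Enlarging a base may violate (G3). The remedy is the usual change of eigenconstants~\cite{Prawitz}.

\begin{lemma}[Monotonicity]\label{lem:mono}
If $\base B \subseteq \base C$ are bases and $\proves_{\base B} p$, then $\proves_{\base C} p$.
\end{lemma}
\begin{proof}
We show by induction on height that a derivation legal in $\base B$ can be replaced by one legal in $\base C$ with the same conclusion and open assumptions. An assumption needs no change. Suppose the last step applies $\rho\sigma$ to the $\mathcal D_i$. Let $\pi_i$ swap $\vec e_i$ with distinct names absent from $\base C$, $\rho\sigma$, and $\mathcal D_i$, and different from the $\vec e_i$. By (G1)--(G3), this permutation fixes the names in the undischarged assumptions of $\mathcal D_i$, in $\rho\sigma$, and in $\base B$. So $\pi_i\mathcal D_i$ is legal in $\base B$. Apply the induction hypothesis to each $\pi_i\mathcal D_i$, and then apply $\rho\sigma$ with eigenconstants $\pi_i\vec e_i$, which satisfy (G1)--(G3) for $\base C$.
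\end{proof}

\section{Support}\label{sec:support}

We state the semantics of~\cite{GP}, and then rewrite it as a list of equations.

\begin{definition}[Support]\label{def:support}
For closed formulae, \emph{support} is given by the following recursion on size. Here $\Delta \supp_{\base B} \phi$ abbreviates `every base $\base C \supseteq \base B$ that supports all members of $\Delta$ supports $\phi$' if $\Delta$ is nonempty, and $\supp_{\base B}\phi$ if it is empty.
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\supp_{\base B} p & \proves_{\base B} p \\
\supp_{\base B} \phi \land \psi & \supp_{\base B} \phi \text{ and } \supp_{\base B} \psi \\
\supp_{\base B} \phi \to \psi & \phi \supp_{\base B} \psi \\
\supp_{\base B} \forall x\phi & \supp_{\base B} \phi[a] \text{ for all individual constants } a \\
\supp_{\base B} \forall X\phi & \supp_{\base B} \phi[A] \text{ for all atomic predicates } A \\
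\supp_{\base B} \bot & \supp_{\base B} p \text{ for all } p \\
\supp_{\base B} \phi \lor \psi & \supp_{\base C} p \text{ whenever } \base C \supseteq \base B,\ \phi \supp_{\base C} p, \text{ and } \psi \supp_{\base C} p \\
\supp_{\base B} \exists x\phi & \supp_{\base C} p \text{ whenever } \base C \supseteq \base B \text{ and } \phi[a] \supp_{\base C} p \text{ for all } a
\end{array}
\]
We write $\Gamma \supp \zeta$ if $\Gamma \supp_{\base B} \zeta$ for all bases $\base B$.
\end{definition}

\begin{definition}[Comprehensive base]\label{def:comprehensive}
At second order, an atomic predicate $A$ is a \emph{proxy} in $\base B$ for a condition $F$ if, for all constants $\vec a$, the same bases $\base C \supseteq \base B$ support $A(\vec a)$ and $F(\vec a)$. A base in which all conditions have proxies is \emph{comprehensive}. We write $\Gamma \supp_{\mathrm H} \zeta$ if $\Gamma \supp_{\base B} \zeta$ for all comprehensive $\base B$.
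\end{definition}

Fix a base $\base B$, and let $W$ be the set of bases that contain it, ordered by inclusion. The \emph{value} of a closed formula \emph{over} $\base B$ is
\[
\val\phi := \{\base C \in W : {} \supp_{\base C} \phi\}.
\]
For a finite set $\Delta$, put $\val\Delta := \bigcap_{\delta\in\Delta}\val\delta$, an empty intersection being $W$. For $U, V \subseteq W$, let $U \Rightarrow V$ consist of the bases in $W$ all of whose extensions in $U$ lie in $V$. It is an up-set, and for every up-set $T$,
\begin{equation}\label{eq:res}
T \subseteq (U \Rightarrow V) \quad\text{iff}\quad T \cap U \subseteq V .
\end{equation}
For a family $(U_i)$ of subsets of $W$, put
\[
\bigvee_i U_i := \bigcap_p \Big( \Big(\bigcap_i \big(U_i \Rightarrow \val p\big)\Big) \Rightarrow \val p \Big).
\]
In this notation the clauses of Definition~\ref{def:support} read
\begin{equation}\label{eq:values}
\begin{aligned}
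\val{\phi\land\psi} &= \val\phi \cap \val\psi & \val{\phi\lor\psi} &= \val\phi \vee \val\psi \\
\val{\forall x\phi} &= \textstyle\bigcap_a \val{\phi[a]} & \val{\exists x\phi} &= \textstyle\bigvee_a \val{\phi[a]} \\
\val{\forall X\phi} &= \textstyle\bigcap_A \val{\phi[A]} & \val{\bot} &= \textstyle\bigvee \emptyset \\
\val{\phi\to\psi} &= \val\phi \Rightarrow \val\psi . &&
\end{aligned}
\end{equation}

Call a set \emph{regular} if it is an intersection of sets $T \Rightarrow \val p$ with $T$ an up-set. Regular sets are up-sets. The next lemma is the construction of~\cite{PRR}, used here with infinite meets and joins.

\begin{lemma}[Algebra]\label{lem:algebra}
The regular sets form a complete Heyting algebra, with meet $\bigcap$, implication $\Rightarrow$, and join $\bigvee$. Every value $\val\phi$ is regular.
\end{lemma}
\begin{proof}
Intersections of regular sets are regular, and $\bigvee_i U_i$ is regular by its form. Closure under $\Rightarrow$ follows from the identity, valid for up-sets by~\eqref{eq:res},
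\[
\textstyle U \Rightarrow \bigcap_j (T_j \Rightarrow \val{p_j}) \;=\; \bigcap_j \big((U \cap T_j) \Rightarrow \val{p_j}\big).
\]
Let the $U_i$ be regular. Since $U_k \cap \bigcap_i(U_i \Rightarrow \val p) \subseteq \val p$ for all $p$, we have $U_k \subseteq \bigvee_i U_i$. If $T \Rightarrow \val p$ contains every $U_i$, then $T \subseteq \bigcap_i (U_i \Rightarrow \val p)$, and so $T \Rightarrow \val p$ contains $\bigvee_i U_i$. Hence $\bigvee_i U_i$ is the least regular upper bound. Finally, $\val p = (W \Rightarrow \val p)$ by Lemma~\ref{lem:mono}, and~\eqref{eq:values} gives the regularity of all other values.
\end{proof}

In particular values are up-sets, so $\Gamma \supp_{\base B} \zeta$ iff $\val\Gamma \subseteq \val\zeta$, whether or not $\Gamma$ is empty.

We can now say in what sense a rule is an inequality: discharge becomes implication, and a constraint becomes a meet over all names. The proof trades axioms for assumptions, as in~\cite{Sandqvist,GP}.

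\begin{lemma}[Rules]\label{lem:rules}
Let $\rho \in \base B$ and $\sigma$ be as in Definitions~\ref{def:base} and~\ref{def:derivation}. Then, over $\base B$,
\[
\bigcap_i \bigcap_{\vec c} \Big( \val{\Sigma_i\sigma[\vec y_i \mapsto \vec c\,]} \Rightarrow \val{p_i\sigma[\vec y_i \mapsto \vec c\,]} \Big) \ \subseteq\ \val{r\sigma},
\]
where $\vec c$ ranges over the lists of names of the sorts of $\vec y_i$.
\end{lemma}
\begin{proof}
Let $\base C$ belong to the left-hand side. For each $i$, take distinct names $\vec e_i$ absent from $\base C$ and $\rho\sigma$, and put $\Delta_i := \Sigma_i\sigma[\vec y_i \mapsto \vec e_i]$. Add the finitely many members of $\Delta_i$ to $\base C$ as axioms, that is, as rules without premisses. The resulting base $\base C_i$ lies in $\val{\Delta_i}$, and so derives $p_i\sigma[\vec y_i \mapsto \vec e_i]$.

In such a derivation, regard each use of an added axiom as an assumption. By (G3) for $\base C_i$, no eigenconstant of the derivation occurs in $\Delta_i$, so (G1) survives. We obtain a derivation legal in $\base C$ with open assumptions in $\Delta_i$. Applying $\rho\sigma$ to these derivations, with eigenconstants $\vec e_i$, is legal and discharges all open assumptions. Thus $\proves_{\base C} r\sigma$.
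\end{proof}

\section{Soundness}\label{sec:soundness}

Figure~\ref{fig:ND} lists the rules of $\NI^2$, for closed formulae, by the formula $\gamma$ that they introduce or eliminate. The calculus $\NI$ is obtained by omitting the row for $\forall X$.

\begin{figure}[ht]
\hrule\medskip
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l@{\qquad}l}
\gamma & \text{Introduction} & \text{Elimination} \\ \hline
\phi\to\psi & [\phi]\,\psi \,/\, \gamma & \gamma,\ \phi \,/\, \psi \\
\phi\land\psi & \phi,\ \psi \,/\, \gamma & \gamma \,/\, \phi \quad\text{and}\quad \gamma \,/\, \psi \\
\forall x\phi & \phi[e] \,/\, \gamma \quad (e \text{ fresh}) & \gamma \,/\, \phi[a] \\
\forall X\phi & \phi[E] \,/\, \gamma \quad (E \text{ fresh}) & \gamma \,/\, \phi[F] \\
\bot & \text{none} & \gamma \,/\, \chi \\
\phi\lor\psi & \phi \,/\, \gamma \quad\text{and}\quad \psi \,/\, \gamma & \gamma,\ [\phi]\,\chi,\ [\psi]\,\chi \,/\, \chi \\
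\exists x\phi & \phi[a] \,/\, \gamma & \gamma,\ \big[\phi[e]\big]\,\chi \,/\, \chi \quad (e \text{ fresh})
\end{array}
\]
Here $F$ is any condition. An eigenconstant, marked `fresh', must be absent from $\gamma$, from the conclusion, and from the undischarged assumptions of the premiss to which it belongs.
\medskip\hrule
\caption{Natural deduction}\label{fig:ND}
\end{figure}

\begin{theorem}[Soundness]\label{thm:soundness}
Let $\base B$ be a base, assumed comprehensive at second order. If $\Gamma \proves \zeta$, then $\Gamma \supp_{\base B} \zeta$.
\end{theorem}

Given Lemma~\ref{lem:algebra}, this is the ordinary soundness argument for Heyting-valued models~\cite{RS}. The instantiations of~\cite{GP} serve as the assignments.

\begin{proof}
An \emph{instantiation} $\theta$ simultaneously replaces individual constants by individual constants and, at second order, predicate constants by atomic predicates. It does not touch a predicate constant in an argument place. It commutes with the logical constants, and $\theta(\phi[a]) = (\theta\phi)[\theta a]$ and $\theta(\phi[F]) = (\theta\phi)[\theta F]$.

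We show by induction on a derivation, with open assumptions $\Delta$ and conclusion $\delta$, that $T := \val{\theta\Delta}$ is contained in $\val{\theta\delta}$ for every $\theta$. The identity instantiation gives the theorem. Note that changing $\theta$ at an eigenconstant does not affect the formulae from which it must be absent. So the induction hypothesis for a premiss involving $\phi[e]$ or $\phi[E]$ is available for every instance $(\theta\phi)[a]$ or $(\theta\phi)[A]$, with $T$ fixed.
\begin{itemize}[label=--]
  \item \emph{The rules for $\to$.} These are the two directions of~\eqref{eq:res}.
  \item \emph{The rules for $\land$ and $\forall x$, and the introduction of $\forall X$.} By~\eqref{eq:values}, these say that an intersection is a greatest lower bound.
  \item \emph{The rules for $\bot$, $\lor$, and $\exists x$.} Here $\val{\theta\gamma} = \bigvee_i U_i$ as in~\eqref{eq:values}, and the introductions say that this is an upper bound. In an elimination we have $T \subseteq \bigvee_i U_i$ and $T \cap U_i \subseteq \val{\theta\chi}$ for all $i$. The regular set $T \Rightarrow \val{\theta\chi}$ contains every $U_i$, hence their join, hence $T$. So $T \subseteq \val{\theta\chi}$.
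  \item \emph{The elimination of $\forall X$.} It suffices that $\val{\forall X\phi} \subseteq \val{\phi[F]}$ for every closed $\forall X\phi$ and condition $F$. By~\eqref{eq:values} and induction on the size of $\phi$, the value $\val{\phi[F]}$ depends on $F$ only through the values $\val{F(\vec a)}$, since $X$ is never an argument. So, for a proxy $A$ of $F$, we have $\val{\forall X\phi} \subseteq \val{\phi[A]} = \val{\phi[F]}$. \qedhere
\end{itemize}
\end{proof}

\section{Completeness}\label{sec:completeness}

In both theorems, $\Gamma \cup \{\zeta\}$ is a finite set of closed formulae of the language concerned.

\begin{theorem}[First order]\label{thm:A}
$\Gamma \supp \zeta$ iff $\Gamma \proves_{\NI} \zeta$. The same holds when only finite bases are admitted.
\end{theorem}

\begin{theorem}[Second order]\label{thm:B}
$\Gamma \supp_{\mathrm H} \zeta$ iff $\Gamma \proves_{\NI^2} \zeta$.
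\end{theorem}

\emph{Idea.} We copy Figure~\ref{fig:ND} into a base, with an atom $\gamma^\flat$ in place of each formula $\gamma$. By Lemma~\ref{lem:rules}, the introductions give $\val\gamma \subseteq \val{\gamma^\flat}$ and the eliminations give the converse. So the base derives the counterpart of a valid formula, and decoding that derivation proves the formula.

The members of $\Gamma$ can be moved into $\zeta$ as antecedents, by~\eqref{eq:res} on one side and the rules for $\to$ on the other. We therefore take $\Gamma$ to be empty, and fix $\zeta$.

For every closed formula $\gamma$, let $\vec c_\gamma$ list its names without repetition, and choose a head $h_\gamma$ that takes $\vec c_\gamma$ as arguments. We ask only that these heads be distinct and absent from $\zeta$, which is possible because the language is countable. The atom $h_\gamma(\vec c_\gamma)$ is the \emph{code} of $\gamma$.

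\begin{definition}[Decoding; counterpart]\label{def:counterpart}
The \emph{decoding} $\phi^\sharp$ of a formula $\phi$ results from replacing each atom $h_\gamma(\vec s\,)$ of $\phi$ by $\gamma[\vec c_\gamma \mapsto \vec s\,]$, simultaneously and once only. The \emph{counterpart} $\gamma^\flat$ of a closed formula $\gamma$ is $\gamma$ itself if $\gamma$ is an atom, and the code of $\gamma^\sharp$ otherwise.
\end{definition}

Since $\vec c_\gamma$ lists exactly the names of $\gamma$, decoding neither adds nor removes names or free variables. For the same reason it commutes with renamings and with substitution for individual variables. It commutes with the logical constants by definition. Also $(\phi[F])^\sharp = \phi^\sharp[F^\sharp]$, where $F^\sharp$ is $F$ with its body decoded: an atom $X(\vec t\,)$ of $\phi$ becomes $F^\sharp(\vec t\,)$ on both sides, and no other atom contains $X$, before or after decoding. Finally, $\gamma^\flat$ has the same names as $\gamma$, and
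\begin{equation}\label{eq:key}
(\gamma^\flat)^\sharp = \gamma^\sharp, \qquad\qquad \zeta^\sharp = \zeta .
\end{equation}

\begin{example}[A circular code]\label{ex:circular}
Write $\neg\phi$ for $\phi \to \bot$. Our assignment might make a $0$-ary head $h$ the code of $\neg h$. Rules equating $\neg h$ with its code would then be inconsistent. But $(\neg h)^\sharp = \neg\neg h$, so the counterpart of $\neg h$ is the code $k$ of $\neg\neg h$. Equating $\neg h$ with $k$ is harmless, because both decode to $\neg\neg h$.
\end{example}

For each closed formula $\gamma$ that begins with a quantifier, fix a name $e$ or $E$ of the sort of the bound variable and absent from $\gamma$. The \emph{components} of $\phi\land\psi$, $\phi\lor\psi$, and $\phi\to\psi$ are $\phi$ and $\psi$. The one component of $\forall x\phi$ or $\exists x\phi$ is $\phi[e]$. The components of $\forall X\phi$ are its instances at atomic predicates, $\phi[E]$ among them. Atoms and $\bot$ have none. Components are smaller than the formula they come from.

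At first order, let $S$ be the least set that contains $\zeta$ and is closed under components; it is finite. At second order, let $S$ be the set of all closed formulae.

\begin{definition}[Simulation base]\label{def:N}
For each compound $\gamma \in S$, take the inferences in its row of Figure~\ref{fig:ND}, with $e$ or $E$ as just fixed, with $a := e$, and with $F$ ranging over atomic predicates. Put an atom variable $Z$ in the places marked $\chi$, and replace every other formula by its counterpart. Then replace distinct names by distinct variables, constraining the variable for a name marked `fresh'. The resulting rules form $\base N$.
\end{definition}

These are atomic rules, because $e$ or $E$ is absent from $\gamma^\flat$. They contain no names, so $\base N$ is a base, and at first order it is finite. Giving values to the variables of such a rule amounts to choosing a renaming $\tau$ and a basic sentence $q$. The instance then has $\tau\delta^\flat$, meaning $\tau(\delta^\flat)$, where the original inference had $\delta$, and $q$ where it had $\chi$.

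Two lemmas about $\base N$ suffice. We deduce the theorems from them before proving them.

\begin{lemma}[Simulation]\label{lem:simulation}
Over $\base N$, $\val{\tau\gamma^\flat} = \val{\tau\gamma}$ for all $\gamma \in S$ and all renamings $\tau$.
\end{lemma}

\begin{lemma}[Translation]\label{lem:translation}
If $\proves_{\base N} p$, then $\proves p^\sharp$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
One direction is Theorem~\ref{thm:soundness}. For the other, we first check that $\base N$ is comprehensive at second order. Given a condition $F$, take distinct constants $\vec b$ absent from it, and put
\[
\gamma := F(\vec b\,), \qquad A := \lambda\vec x.\,\gamma^\flat[\vec b \mapsto \vec x] .
\]
For any $\vec a$, the renaming $\tau := [\vec b \mapsto \vec a]$ gives $A(\vec a) = \tau\gamma^\flat$ and $F(\vec a) = \tau\gamma$. By Lemma~\ref{lem:simulation}, $A$ is a proxy for $F$.

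In every case, then, $\base N$ is one of the bases over which validity is taken. If $\zeta$ is valid, then $\supp_{\base N} \zeta$, and so $\proves_{\base N} \zeta^\flat$ by Lemma~\ref{lem:simulation}. Lemma~\ref{lem:translation} and~\eqref{eq:key} give $\proves \zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
We use induction on the size of $\gamma$, for all $\tau$. An atom is its own counterpart, so let $\gamma$ be compound, and put $G := \val{\tau\gamma^\flat}$.

For the quantifiers we vary $\tau$. If $\tau'$ agrees with $\tau$ on the names of $\gamma$, then $\tau'\gamma^\flat = \tau\gamma^\flat$, and the induction hypothesis for the components reads
\[
\val{\tau'(\phi[e])^\flat} = \val{(\tau\phi)[\tau' e]}, \qquad\qquad \val{\tau'(\phi[A])^\flat} = \val{(\tau\phi)[\tau' A]} .
\]
Here $\tau' e$ and $\tau' E$ can be any names of their sorts. Likewise $\tau' A$ can be any atomic predicate of the arity of $X$: let $A$ be a copy of it in names absent from $\gamma$, and let $\tau'$ restore the original names.

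Now apply Lemma~\ref{lem:rules} to the rules for $\gamma$, and rewrite by the induction hypothesis.
\begin{itemize}[label=--]
  \item $\gamma = \phi \to \psi$. We get $(\val{\tau\phi} \Rightarrow \val{\tau\psi}) \subseteq G$ and $G \cap \val{\tau\phi} \subseteq \val{\tau\psi}$. So $G = \val{\tau\gamma}$ by~\eqref{eq:res}.
  \item $\gamma = \phi\land\psi$, $\forall x\phi$, or $\forall X\phi$. Write $\val{\tau\gamma} = \bigcap_i U_i$ as in~\eqref{eq:values}. The eliminations give $G \subseteq U_i$ for every $i$. The introduction gives $\bigcap_i U_i \subseteq G$. (For $\forall X$ it gives more, namely that $G$ contains the intersection over predicate constants alone.)
  \item $\gamma = \bot$, $\phi\lor\psi$, or $\exists x\phi$. Write $\val{\tau\gamma} = \bigvee_i U_i$ as in~\eqref{eq:values}. The introductions give $U_i \subseteq G$ for every $i$, so $\bigvee_i U_i \subseteq G$ by Lemma~\ref{lem:algebra}. The elimination gives $G \cap \bigcap_i (U_i \Rightarrow \val q) \subseteq \val q$ for every $q$, which by~\eqref{eq:res} is $G \subseteq \bigvee_i U_i$. \qedhere
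\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:translation}]
Decode every node of the derivation, and discharge the same leaves as before. Consider a step that applies a rule for $\gamma$, instantiated by $\tau$ and $q$. By~\eqref{eq:key}, each $\tau\delta^\flat$ becomes $\tau\delta^\sharp$. The map $\delta \mapsto \tau\delta^\sharp$ commutes with the logical constants, and it sends $\phi[e]$, $\phi[E]$, and $\phi[A]$ respectively to
\[
(\tau\phi^\sharp)[\tau e], \qquad (\tau\phi^\sharp)[\tau E], \qquad (\tau\phi^\sharp)[\tau A^\sharp] .
\]
The decoded step is thus an inference in the row of $\tau\gamma^\sharp$ in Figure~\ref{fig:ND}, with $\chi := q^\sharp$. The condition $\tau A^\sharp$ may be compound, as $\NI^2$ permits.

By (G1) and (G2), an eigenconstant of the step is absent from the undischarged assumptions of its premiss, from $\tau\gamma^\flat$, and from the conclusion. Decoding adds no names, so it is fresh in the sense of Figure~\ref{fig:ND}. If the quantifier is vacuous, the step has no eigenconstant, and any unused name will serve.
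\end{proof}

\section{Discussion}\label{sec:discussion}

The use of a simulation base is Sandqvist's. The use of higher-type atoms to display the names of a formula, and of counterparts as proxies, is due to Gheorghiu and Pym. Some such representation is unavoidable in Theorem~\ref{thm:B}, since a comprehensive base has an atomic equivalent of every formula by definition. The saving lies in what must be built and proved around it, which Table~\ref{tab:comparison} records.

\begin{table}[ht]
\caption{The two proofs}\label{tab:comparison}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.17\linewidth}>{\raggedright\arraybackslash}p{0.43\linewidth}>{\raggedright\arraybackslash}p{0.32\linewidth}@{}}
\hline
 & In~\cite{GP} & Here \\ \hline
Derivations & closure under arbitrary renamings; grafting; axioms as assumptions & swapping of names; axioms as assumptions \\[1mm]
Eliminating $\bot$, $\lor$, $\exists$ & a separate induction on the conclusion & the defining property of a join \\[1mm]
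Counterparts & two constructions, both by shapes; one injective, one stratified into levels & one construction, with arbitrary codes \\[1mm]
Decoding & an inverse at first order; a recursion on levels at second order & one substitution \\[1mm]
Simulation & seven equivalences about derivability, then an induction transferring them to support & one inequality for all rules, then an induction with three cases \\ \hline
\end{tabular}
\end{table}

Levels can be dropped because nothing in the argument requires a decoded formula to be free of codes. Natural deduction treats the heads that remain as it treats any other nonlogical symbols, and the formula $\zeta$ at the root contains none of them. It is enough that a formula and its counterpart decode to the same thing.

The proof also shows how little the class of bases matters. Outside $\base N$, the only bases constructed are those of Lemma~\ref{lem:rules}. Soundness therefore holds when support is defined over any class of bases, with comprehensiveness understood relative to that class. Completeness for $\zeta$ holds over any class that contains $\base N$ and is closed under adding finitely many basic sentences as axioms.

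\end{document}
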